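# Sharp centro-affine inequalities for polygons and curves in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tabachnikov's discrete Schwartz inequality to every maximal minor of a totally positive configuration in $\mathbb R^d$, with geometric means in place of arithmetic means, and we find all cases of equality. This proves Ogranovich's conjecture on the ratio of the largest to the smallest Plücker coordinate on the positive Grassmannian $\mathrm{Gr}_{>0}(d,n)$. The minimizer is unique exactly when $\gcd(d,n)^2$ divides $n$. We also prove the corresponding inequality for convex curves, whose planar case contains Tabachnikov's chord conjecture. In the plane we prove a global stability estimate whose dependence on the number of vertices and on the diagonal has optimal order.

## 1. Introduction

### Known results

Throughout, $\theta=\pi/n$, and $[\cdot,\cdot]$ is the determinant in the plane. Let $(V_i)$ be a star-shaped $2n$-gon with $V_{i+n}=-V_i$ and $[V_i,V_{i+1}]=1$. The main theorem of Tabachnikov [T] is
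$$\sum_{i=1}^n[V_{i-1},V_{i+1}]\ge 2n\cos\theta. \tag{1}$$
It is a discrete form of Schwartz's Average Lemma [S1]. For star-shaped curves with $\gamma(t+\pi)=-\gamma(t)$ and $[\gamma,\gamma']=1$, Tabachnikov conjectured that
$$\mathcal I(\alpha):=\frac1\pi\int_0^\pi[\gamma(t),\gamma(t+\alpha)]\,dt\ge\sin\alpha\qquad(0<\alpha<\pi), \tag{2}$$
with equality only for central ellipses. He proved that these ellipses are local minima.

The strongest related results I know come from other contexts.

* **Planar polygons.** Ogranovich [O] proved that the geometric mean of the numbers $[V_i,V_{i+k}]$ is at least $\sin k\theta/\sin\theta$. He deduced that the regular polygon minimizes the ratio of the largest to the smallest Plücker coordinate on $\mathrm{Gr}_{>0}(2,n)$. He conjectured the same for all $\mathrm{Gr}_{>0}(d,n)$. He also left uniqueness open for $d=2$ when $4\mid n$ and $n>4$.
* **One special minor.** In dimension $d$, the analogue of the sum in (1) is the Marsh–Rietsch superpotential [MR]. Its only positive critical point is the regular configuration [R, K]. By convexity in logarithmic coordinates, this point is its minimum [G].
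* **Planar curves.** The scalar Berger–Kazdan inequality [Ka, BK] gives
$$\iint_{0<s<t<\pi}m(t-s)\big([\gamma(s),\gamma(t)]-\sin(t-s)\big)\,ds\,dt\ge0$$
for smooth positive weights with $m(\pi-x)=m(x)$. For our curves the left side equals $\frac\pi2\int_0^\pi m(\alpha)(\mathcal I(\alpha)-\sin\alpha)\,d\alpha$. So inequality (2) already follows from their work, although I have not seen this pointed out.

### New results

Let $2\le d\le n-2$. A configuration $V=(V_0,\dots,V_{n-1})$ in $\mathbb R^d$ is *positive* if
$$\Delta_I=\det(V_{i_1},\dots,V_{i_d})>0\quad\text{for all } I=\{i_1<\dots<i_d\}.$$
For $d=2$ these are the halves of origin-symmetric star-shaped $2n$-gons. We regard $I$ as a subset of $\mathbb Z/n$, and call the rotations of $I_0=\{0,\dots,d-1\}$ *intervals*. Put
$$G_I=\Big(\prod_{j\in\mathbb Z/n}\Delta_{I+j}\Big)^{1/n},\qquad S_I=\prod_{a<b}\sin\big((i_b-i_a)\theta\big).$$

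The model curve is
$$\gamma_*(t)=\Big(\tfrac1{j!}(-\cos t)^j\sin^{d-1-j}t\Big)_{j=0}^{d-1}.$$
Its Wronskian is $1$. With $\kappa=\prod_{j<d}j!$, Vandermonde's formula gives
$$\det(\gamma_*(t_1),\dots,\gamma_*(t_d))=\kappa^{-1}\prod_{a<b}\sin(t_b-t_a).$$
The *regular configuration* is $U_i=\gamma_*(i\theta)$. Its minors are $S_I/\kappa$, and $S_{I+1}=S_I$.

**Theorem A.** *For every positive configuration and every $d$-set $I$,*
$$\frac{G_I}{G_{I_0}}\ge\frac{S_I}{S_{I_0}}.$$
*If $I$ is not an interval, equality holds if and only if $V_i=\lambda_iAU_i$ for some $\lambda_i>0$ and $A\in SL_d(\mathbb R)$.*

Inequality (1) follows from the case $d=2$, $I=\{0,2\}$ and the AM–GM inequality.

**Theorem B.** *Let $I_*=\{\lfloor an/d\rfloor:0\le a<d\}$. Every positive configuration satisfies*
$$\frac{\max_I\Delta_I}{\min_I\Delta_I}\ge\frac{S_{I_*}}{S_{I_0}},$$
*and $U$ attains equality. It is the only minimizer up to linear maps if and only if $\gcd(d,n)^2$ divides $n$.*

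This proves Ogranovich's conjecture and answers his uniqueness question.

Call a smooth curve $\gamma:[0,\pi]\to\mathbb R^d$ *convex* if no nontrivial linear combination of its coordinates has $d$ zeros in $[0,\pi)$, counted with multiplicity. This is convexity in the projective sense, and all the star-shaped curves in (2) have it. We do not require $\gamma$ to close up. Write $\langle t\rangle\in[0,\pi)$ for $t$ modulo $\pi$.

**Theorem C.** *Let $d\ge2$, and let $\gamma$ be convex with $\det(\gamma,\gamma',\dots,\gamma^{(d-1)})=1$. For all $0\le\alpha_1<\dots<\alpha_d<\pi$,*
$$\frac1\pi\int_0^\pi\log\big|\det\big(\gamma(\langle s+\alpha_1\rangle),\dots,\gamma(\langle s+\alpha_d\rangle)\big)\big|\,ds\ \ge\ \log\Big(\kappa^{-1}\prod_{a<b}\sin(\alpha_b-\alpha_a)\Big).$$
*Equality holds if and only if $\gamma=A\gamma_*$ with $A\in SL_d(\mathbb R)$.*

For $d=2$, Jensen's inequality now gives (2) with its equality case. Section 5 also gives a short extension of the Average Lemma to operators of every order.

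The last theorem strengthens the planar inequalities themselves. Let $V$ be a positive planar configuration and put $V_n=-V_0$. For $A\in SL_2(\mathbb R)$, let $\varphi_i(A)$ be the angle from $AV_i$ to $AV_{i+1}$. For such $V$, and for curves $\gamma$ as in (2), define
$$\mathcal E(V)=\inf_A\frac1n\sum_{i=0}^{n-1}\log\frac{\sin\theta}{\sin\varphi_i(A)},\qquad \mathcal E(\gamma)=\inf_A\frac1\pi\int_0^\pi\log|A\gamma(t)|^2\,dt.$$

**Theorem D.** *For $n\ge4$, $2\le k\le n/2$ and $0<\alpha\le\pi/2$,*
$$\frac{G_{\{0,k\}}}{G_{\{0,1\}}}\ge\frac{\sin k\theta}{\sin\theta}\exp\Big(\frac{\mathcal E(V)}{100}\tan^2\frac{k\theta}2\Big), \tag{3}$$
$$\frac1\pi\int_0^\pi\log[\gamma(t),\gamma(t+\alpha)]\,dt\ge\log\sin\alpha+\frac{\mathcal E(\gamma)}{100}\tan^2\frac\alpha2. \tag{4}$$
*For each such $n$ and $k$, (3) fails if $1/100$ is replaced by a number greater than $4$.*

The quantities $\mathcal E$ control the distance to the extremizers:
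$$\mathcal E(V)\ge\frac1{2\pi^2}\inf_A\Big(\sum_i|\varphi_i(A)-\theta|\Big)^2,\qquad \mathcal E(\gamma)\ge\frac1{2\pi^2}\inf_E\operatorname{area}(K\triangle E)^2.$$
Here $K$ is the region bounded by $\gamma$, and $E$ runs over central ellipses of area $\pi$. For the first bound, use the convexity of $\log(\varphi/\sin\varphi)$ and then Pinsker's inequality for the probability vector $(\varphi_i/\pi)$. For the second, write $A\gamma$ in polar coordinates $(r,x)$, note that $dt=r^2dx$, and apply Pinsker's inequality to the density $r^2/\pi$.

In particular, (1) improves to
$$\frac1n\sum_{i=1}^n[V_{i-1},V_{i+1}]\ge\Big(\prod_{i=1}^n[V_{i-1},V_{i+1}]\Big)^{1/n}\ge2\cos\theta\;e^{\mathcal E(V)\tan^2\theta/100}.$$

## 2. The first variation at the model

Let $H$ be $\mathbb R/\pi\mathbb Z$ or its subgroup of order $n$, identified with a subset of $[0,\pi)$.

**Lemma 1.** *Let $\eta:H\to\mathbb R^d$ be bounded and measurable, and let $\alpha_1,\dots,\alpha_d\in H$ be distinct. The average over $s\in H$ of*
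$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\Big|\det\big((\gamma_*+\varepsilon\eta)(\langle s+\alpha_a\rangle)\big)_{a=1}^d\Big|$$
*does not depend on $\alpha_1,\dots,\alpha_d$.*

*Proof.* Extend $\eta$ by $\eta(t+\pi)=(-1)^{d-1}\eta(t)$. The curve $\gamma_*$ obeys the same rule, so we may drop the brackets $\langle\cdot\rangle$.

In a suitable complex basis, $\gamma_*(t)=(e^{\mathrm i\nu t})_\nu$, where $\nu=d-1,d-3,\dots,1-d$. Let $M$ be the invertible matrix with entries $M_{\nu a}=e^{\mathrm i\nu\alpha_a}$. By Jacobi's formula, the derivative equals
$$\sum_{a,\nu}(M^{-1})_{a\nu}\,e^{-\mathrm i\nu s}\eta_\nu(s+\alpha_a).$$
Let $c_\nu$ be the average over $H$ of the $\pi$-periodic function $e^{-\mathrm i\nu t}\eta_\nu(t)$. The average of the derivative is
$$\sum_{a,\nu}(M^{-1})_{a\nu}M_{\nu a}c_\nu=\sum_\nu c_\nu.\qquad\square$$

## 3. Proof of Theorem A

We use one fact about the minors of a generic $d\times n$ matrix.

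> **(P)** There is a family $\mathcal C$ of $d$-sets, containing all intervals, such that the $\Delta_J$ with $J\in\mathcal C$ are algebraically independent, and every $\Delta_I$ is a Laurent polynomial in them with nonnegative coefficients.

Indeed, Scott [Sc] showed that the coordinate ring of the Grassmannian is a skew-symmetric cluster algebra with an initial seed of Plücker coordinates. The interval minors are the frozen variables, and the other Plücker coordinates are cluster variables. The coefficients are nonnegative by Lee and Schiffler [LS].

### The inequality

For $\tau\in\mathbb R$ and $J\in\mathcal C$, put
$$\Delta_J(\tau)=\Delta_J(U)^{1-\tau}\Delta_J(V)^\tau.$$
Define all other $\Delta_I(\tau)$ by the Laurent polynomials in (P). These numbers are positive, and by algebraic independence they satisfy the Plücker relations. They are therefore the minors of a positive configuration $V(\tau)$. At $\tau=0$ and $\tau=1$ they are the minors of $U$ and $V$.

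We can choose $V(\tau)$ smooth with $V(0)=U$. To do so, keep $U_1,\dots,U_{d-1}$ fixed, rescale $U_0$ to match $\Delta_{I_0}(\tau)$, and determine the other vectors by Cramer's rule.

Put $\phi_I(\tau)=\log\Delta_I(\tau)$. This is the logarithm of a positive sum of exponentials, so it is convex and real analytic. It is affine if $I$ is an interval. Hence
$$\Psi=\frac1n\sum_{j\in\mathbb Z/n}(\phi_{I+j}-\phi_{I_0+j})$$
is convex. Lemma 1, with $\eta(i\theta)=V_i'(0)$, gives $\Psi'(0)=0$. Thus $\Psi(1)\ge\Psi(0)$, which is the required inequality.

### Two comparisons of minors

We write $Rac$ for $R\cup\{a,c\}$, and so on. If $a,b,c,e$ are in cyclic order and $R$ is a $(d-2)$-set disjoint from them, then
$$\Delta_{Rac}\Delta_{Rbe}=\Delta_{Rab}\Delta_{Rce}+\Delta_{Rae}\Delta_{Rbc}. \tag{5}$$
For positive configurations this gives the following monotonicity.

> **(M)** Let $K$ be a $(d-1)$-set avoiding $a,b$. The ratio $\Delta_{Kb}/\Delta_{Ka}$ strictly increases when $c\in K$ is replaced by $e\notin K$, provided $a,b,c,e$ are in cyclic order.

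Decompose a non-interval $I$ into maximal cyclic blocks $[a_1,b_1),\dots,[a_r,b_r)$, listed in cyclic order starting from any one of them. Then $r\ge2$. Let $I'$ be obtained by advancing the first block one step, and $I''$ by advancing all the other blocks one step.

Apply (M) with $a=a_1$, $b=b_1$ and $K=I\setminus\{a_1\}$, replacing $a_i$ by $b_i$ for $i=2,\dots,r$ in turn. We obtain
$$\Delta_{I'}\Delta_{I''}<\Delta_I\Delta_{I+1}. \tag{6}$$
This is an instance of the inequalities studied by Skandera [Sk].

### The case of equality

The ratio $G_I/G_{I_0}$ is unchanged by $V_i\mapsto\lambda_iAV_i$, so the stated configurations give equality.

Conversely, suppose that equality holds for a non-interval $I$. Call a $d$-set $J$ *flat* if all the functions $\phi_{J+j}$ are affine on $\mathbb R$. The function $\Psi$ is constant on $[0,1]$, so its convex summands are affine there. By analyticity, $I$ is flat.

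If a sum of two convex functions on $\mathbb R$ is bounded above by an affine function, then both are affine. This gives two ways to produce flat sets.

1. By (6), advancing any one block of a flat non-interval gives a flat set.
2. Let $J$ be flat with two blocks $[a_1,b_1)$ and $[a_2,b_2)$, and put $R=J\setminus\{a_1,a_2\}$. By (5), $\Delta_{Ra_1b_1}\Delta_{Ra_2b_2}<\Delta_J\Delta_{J+1}$. Hence $Ra_1b_1$ is flat. It arises by lengthening the first block and shortening the second.

Starting from $I$, use the first operation to merge blocks until two remain. Use the second to make their sizes $d-1$ and $1$. The first operation then lets us adjust the gaps freely. So every set with two blocks of sizes $d-1$ and $1$ is flat.

Fix $a$ and put $b=a+1$. For any $(d-1)$-set $K$ avoiding $a,b$, property (M) shows that $\phi_{Kb}-\phi_{Ka}$ lies between the corresponding functions for
$$K_-=\{a+2,\dots,a+d\}\quad\text{and}\quad K_+=\{a-d+1,\dots,a-1\}.$$
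These two functions are affine by the preceding paragraph. One lies below the other on all of $\mathbb R$, so they have the same slope $\sigma_a$. Hence $\phi_{Kb}-\phi_{Ka}-\sigma_a\tau$ is bounded for every $K$.

Choose $\ell_0,\dots,\ell_{n-1}$ so that $\ell_{a+1}-\ell_a=\sigma_a$ for $0\le a\le n-2$ and $\sum_{i\in I_0}\ell_i$ is the slope of $\phi_{I_0}$. Every $d$-set $J$ is reached from $I_0$ by moves $a\mapsto a+1$ with $0\le a\le n-2$. Therefore $\phi_J-\tau\sum_{i\in J}\ell_i$ is bounded. Being convex, it is constant.

Thus $V$ has the same minors as $(e^{\ell_i}U_i)$, and the two configurations differ by an element of $SL_d(\mathbb R)$. $\square$

## 4. Proof of Theorem B

**The extreme minors of $U$.** Applied to $U$, (6) gives $S_{I'}S_{I''}<S_I^2$ for every non-interval $I$. Hence $S_I$ is smallest exactly on the intervals.

It is largest exactly on the rotations of $I_*$. This is a standard property of maximally even sets (see [DK]), and we recall the proof. Extend the elements of $I$ by $i_{a+d}=i_a+n$. Then
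$$2\log S_I=\sum_{r=1}^{d-1}\sum_{a=1}^d\log\sin\big((i_{a+r}-i_a)\theta\big).$$
For each $r$, the $d$ integers $i_{a+r}-i_a$ have sum $rn$. By strict concavity, the inner sum is largest exactly when they differ from one another by at most one. The set $I_*$ has this property for all $r$.

Consequently every maximizer satisfies $|i_{a+r}-i_a-rn/d|<1$ for all $a,r$. Rotate and reindex so that $i_0=0$ and the periodic sequence $i_a-an/d$ is largest at $a=0$. Then $-1<i_a-an/d\le0$, so $I=I_*$.

**The minimum.** Theorem A gives
$$\frac{\max\Delta_I}{\min\Delta_I}\ge\frac{G_{I_*}}{G_{I_0}}\ge\frac{S_{I_*}}{S_{I_0}}, \tag{7}$$
and we have just seen that $U$ attains equality.

**Uniqueness.** Write $g=\gcd(d,n)$, $d=gd'$ and $n=gn'$. For $\zeta\ne1$ with $\zeta^g=1$, put $\Sigma(\zeta)=\sum_{i\in I_*}\zeta^i$. We claim that
$$\Sigma(\zeta)\ne0\iff\zeta^{n'}=1. \tag{8}$$
Since $I_*+n'=I_*$, we have $\Sigma(\zeta)=\zeta^{n'}\Sigma(\zeta)$, which proves one implication. If $\zeta^{n'}=1$, write $\zeta=\omega^{d'}$ with $\omega^{n'}=1$. For $0\le a<d$, the remainder $an'-d'\lfloor an'/d'\rfloor$ takes each value $0,\dots,d'-1$ exactly $g$ times. Hence
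$$\Sigma(\zeta)=g\sum_{r=0}^{d'-1}\omega^{-r}=g\,\frac{1-\zeta^{-1}}{1-\omega^{-1}}\ne0.$$

Suppose that $g\mid n'$ and that $V$ is a minimizer. The set $I_*$ is not an interval, so equality in (7) gives $V_i=e^{\ell_i}AU_i$. It also forces $\Delta_{I_0+j}$ and $\Delta_{I_*+j}$ to be independent of $j$.

The first condition says $\ell_{i+d}=\ell_i$, so $\ell_i=\sum_{\zeta^g=1}c_\zeta\zeta^i$. The second says $c_\zeta\Sigma(\zeta)=0$ for $\zeta\ne1$. By (8), $\ell$ is constant, and $V$ is a linear image of $U$.

Suppose instead that $g\nmid n'$, and let $\zeta$ be a primitive $g$th root of unity. Put $V_i=\exp(\varepsilon\operatorname{Re}\zeta^i)U_i$. By (8), and because $g\mid d$, the minors indexed by rotations of $I_*$ and $I_0$ are unchanged. For small $\varepsilon\neq 0$, all other minors stay strictly between these two values. So $V$ is a minimizer. Its minors are not proportional to those of $U$, because the rescaling is not constant. $\square$

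## 5. Proof of Theorem C

Kazdan's argument for $d=2$ applies Jensen's inequality to an integral representation of the determinant. We do the same with an integral over Gelfand–Tsetlin patterns. Lemma 1 supplies the averaging identity that this requires.

**Step 1: an integral formula.** Let $b_0,\dots,b_{d-1}$ be positive continuous functions on $(0,\pi)$. Consider the iterated primitives
$$f_j=b_0\int b_1\int b_2\cdots\int b_{j-1},\qquad 1\le j\le d, \tag{9}$$
with any constants of integration.

For $\mathbf t=(t_1<\dots<t_d)$ in $(0,\pi)$, let $P(\mathbf t)$ be the polytope of arrays $(t^k_i)$, where $0\le k<d$ and $1\le i\le d-k$, such that
$$t^0_i=t_i,\qquad t^k_i<t^{k+1}_i<t^k_{i+1}.$$
Then, integrating in the variables with $k\ge1$,
$$\det(f_j(t_i))=\int_{P(\mathbf t)}\prod_{k,i}b_k(t^k_i). \tag{10}$$
Indeed, put $g_j=(f_{j+1}/f_1)'$. Dividing row $i$ by $b_0(t_i)$ and subtracting consecutive rows gives
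$$\det(f_j(t_i))=\prod_ib_0(t_i)\int_{t_1}^{t_2}\!\!\cdots\int_{t_{d-1}}^{t_d}\det(g_j(s_i))\,ds_{d-1}\cdots ds_1.$$
Formula (10) follows by induction on $d$.

The curve $\gamma_*$ has the form (9), with
$$b^*_0=\sin^{d-1}t,\qquad b^*_k=\sin^{-2}t\quad(k\ge1),$$
and all integrals based at $\pi/2$. Let $\mathbb E_{\mathbf t}$ denote expectation for the probability density on $P(\mathbf t)$ proportional to $\prod b^*_k(t^k_i)$. Let $\mathbf t(s)$ be the increasing rearrangement of the points $\langle s+\alpha_a\rangle$. We ignore the finitely many $s\in[0,\pi)$ for which one of these points is $0$.

**Step 2: each row is equidistributed.** We claim that for $0\le k<d$ and $\psi\in L^1(0,\pi)$,
$$\int_0^\pi\mathbb E_{\mathbf t(s)}\sum_i\psi(t^k_i)\,ds=(d-k)\int_0^\pi\psi. \tag{11}$$
This is an equality of two finite measures, so it suffices to treat continuous $\psi$ with compact support.

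In the formula (9) for $\gamma_*$, replace the single function $b^*_k$ by $(1+\varepsilon\psi)b^*_k$. The new curve is $\gamma_*+\varepsilon\eta$. Each coordinate of $\eta$ is at most $\|\psi\|_\infty$ times the corresponding coordinate of $\gamma_*$ in absolute value, so $\eta$ is bounded.

By (10), the derivative in Lemma 1 equals $\mathbb E_{\mathbf t(s)}\sum_i\psi(t^k_i)$. So the left side of (11) is independent of the $\alpha_a$. Replace each $\alpha_a$ by $\delta\alpha_a$ and let $\delta\downarrow0$. For each $s\in(0,\pi)$, all entries of the array tend to $s$. Dominated convergence proves (11).

**Step 3: Pólya's form of $\gamma$** (see [P]). Choose a basis $f_1,\dots,f_d$ of the span of the coordinates of $\gamma$ such that $f_j$ vanishes at $0$ to order exactly $d-j$. Let $W_k$ be the Wronskian of $f_1,\dots,f_k$, and put $W_0=1$.

If $W_k(t)=0$ for some $t\in(0,\pi)$, then a nontrivial combination of $f_1,\dots,f_k$ has $k$ zeros at $t$ and $d-k$ zeros at $0$. This contradicts convexity. After multiplying the $f_j$ by constants, we may therefore assume that all $W_k$ are positive on $(0,\pi)$ and that $W_d=1$. Then $(f_j)$ differs from $\gamma$ by an element of $SL_d(\mathbb R)$.

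At either endpoint, the span of $f_1,\dots,f_k$ has a basis with distinct finite vanishing orders $m_1,\dots,m_k$, because $W_d\ne0$. So $W_k$ vanishes there to the finite order $\sum m_i-\binom k2$. In particular, $\log W_k\in L^1(0,\pi)$.

The Wronskian of $g_1,\dots,g_k$ is $W_{k+1}/f_1^{k+1}$. By induction, the $f_j$ have the form (9) with
$$b_0=W_1,\qquad b_k=W_{k-1}W_{k+1}/W_k^2\quad(k\ge1).$$
The functions $h_k=\log(b_k/b^*_k)$ are continuous and integrable on $(0,\pi)$. We have $\prod_kb_k^{d-k}=W_d=1$, and likewise for the $b_k^*$. Hence
$$\sum_k(d-k)h_k=0. \tag{12}$$

**Step 4: the inequality.** By (10) and Jensen's inequality,
$$\log\frac{\det(\gamma(t_1),\dots,\gamma(t_d))}{\det(\gamma_*(t_1),\dots,\gamma_*(t_d))}=\log\mathbb E_{\mathbf t}\exp\sum_{k,i}h_k(t^k_i)\ \ge\ \mathbb E_{\mathbf t}\sum_{k,i}h_k(t^k_i).$$
Put $\mathbf t=\mathbf t(s)$ and integrate in $s$. By (11) and (12), the right side has integral zero. This proves the inequality.

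**Step 5: equality.** If equality holds, then for almost every $s$ the function $\sum h_k(t^k_i)$ is constant on $P(\mathbf t(s))$. Fix $x\in(0,\pi)$ and $k\ge1$. Choose such an $s$ with $t_1<x<t_d$ and $x\ne t_i$ for all $i$.

On the open polytope $P(\mathbf t)$, the coordinate $t^k_i$ takes every value in $(t_i,t_{i+k})$. So some point of the polytope has an entry equal to $x$ in row $k$. Varying that entry alone shows that $h_k$ is constant near $x$.

Thus $h_1,\dots,h_{d-1}$ are constant, and by (12) so is $h_0$. By (9), $\gamma=A\gamma_*$ for a matrix $A$. Comparing Wronskians gives $\det A=1$. The converse is immediate. $\square$

Step 3 also gives an Average Lemma in every order. For closed curves, the case $d=2$ is Schwartz's lemma [S1], and an inequality of this type for $d=3$ is in [S2].

**Proposition 2.** *Let $L=\partial^d+q\,\partial^{d-2}+\cdots$ have smooth real $T$-periodic coefficients. Suppose that no nonzero solution of $Lf=0$ has $d$ zeros, counted with multiplicity, in an interval $[s,s+\pi)$. Then*
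$$\frac1T\int_0^Tq\le N:=\binom{d+1}3.$$
*Equality holds if and only if $L$ is the constant-coefficient operator that annihilates $\gamma_*$.*

*Proof.* Apply Step 3 to a fundamental system with Wronskian $1$. On $(0,\pi)$ we have the classical factorization [P]
$$L=(\partial-v_d)\cdots(\partial-v_1),\qquad v_k=\big(\log(W_k/W_{k-1})\big)'.$$
Here $\sum v_k=0$, and each $v_k\sin t$ is bounded. Put $\nu_k=d+1-2k$, so that $\sum\nu_k^2=2N$. Expanding the product gives
$$q=\sum_{j<k}v_jv_k-\sum_k(d-k)v_k'=-\tfrac12\sum_k(v_k^2+\nu_kv_k').$$
Integration by parts yields
$$\int_0^\pi(N-q)\sin^2t\,dt=\frac12\int_0^\pi\sum_k(v_k\sin t-\nu_k\cos t)^2\,dt\ge0.$$
Apply this to all translates of $L$ and average over a period. Equality holds exactly when $v_k=\nu_k\cot t$ for every translate. These are the functions $v_k$ of $\gamma_*$. $\square$

## 6. Proof of Theorem D

Extend $V$ by $V_{i+n}=-V_i$, and scale it so that $G_{\{0,1\}}=\sin\theta$. After a rotation, $U_i=(\cos i\theta,\sin i\theta)$. For $i\not\equiv j\pmod n$ and $1\le k\le n-1$, put
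$$u_{ij}=\log\frac{[V_i,V_j]}{[U_i,U_j]},\qquad w_k=\frac1n\sum_{i\in\mathbb Z/n}u_{i,i+k}.$$
Then $w_1=0$ and $w_k=w_{n-k}$, and Theorem A gives $w_k\ge0$. Since $|AV_i||AV_{i+1}|\sin\varphi_i=[V_i,V_{i+1}]$, we have
$$\mathcal E(V)=\inf_A\frac2n\sum_{i=0}^{n-1}\log|AV_i|.$$

Let $M=\max\{w_j:n/5\le j\le4n/5\}$. We will prove
$$w_k\ge\frac M{5.5}\tan^2\frac{k\theta}2\quad(2\le k\le n/2),\qquad \mathcal E(V)\le17M. \tag{13}$$
Since $17\cdot5.5<100$, these bounds imply (3).

**Step 1: comparing diagonals.** For $2\le k\le n-2$, put $\rho_k=1-\sin^2\theta/\sin^2k\theta$. Relation (5) gives
$$e^{u_{i,i+k}+u_{i+1,i+k+1}}=(1-\rho_k)e^{u_{i,i+1}+u_{i+k,i+k+1}}+\rho_ke^{u_{i+1,i+k}+u_{i,i+k+1}}.$$
As in [O], concavity of the logarithm and averaging over $i$ give
$$2w_k\ge\rho_k(w_{k-1}+w_{k+1}). \tag{14}$$
The sequence $y_k=1-k\tan\theta\cot k\theta$ satisfies (14) with equality, because
$$\rho_k\big((k+1)\cot(k+1)\theta+(k-1)\cot(k-1)\theta\big)=2k\cot k\theta-\frac{\sin2\theta}{\sin^2k\theta}.$$
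Also $y_1=0$. For $2\le k\le n/2$, the inequality $k\tan\theta\le2\tan(k\theta/2)$ gives $y_k\ge\tan^2(k\theta/2)$. For $n/2\le k<n$ we have $y_k\ge1$.

Put $D_k=w_ky_{k+1}-w_{k+1}y_k$. Then $D_1=0$, and by (14),
$$D_k-D_{k-1}=w_k(y_{k-1}+y_{k+1})-y_k(w_{k-1}+w_{k+1})\ge0.$$
So $w_k/y_k$ is nonincreasing for $2\le k\le n-1$.

By symmetry, $M=w_j$ for some $j\in[n/2,4n/5]$. Since $n\tan\theta\le4$, we have $y_j\le1+\frac{16}5\cot\frac\pi5<5.5$. The first bound in (13) follows from $w_k\ge y_kw_j/y_j$.

**Step 2: choosing a linear map.** Choose three indices $a,b,c$ that divide $\mathbb Z/n$ into arcs of length at least $\lfloor n/3\rfloor\ge n/5$. Put $h_a=\frac12(u_{ab}+u_{ac}-u_{bc})$, and define $h_b,h_c$ symmetrically. The triples $(V_a,V_b,V_c)$ and $(e^{h_a}U_a,e^{h_b}U_b,e^{h_c}U_c)$ have the same pairwise determinants. So some $A\in SL_2(\mathbb R)$ maps the first to the second.

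Let $m$ be any other index, and label the three indices so that $a<m<b<c<a+n$. Write $AV_m=r(\cos x,\sin x)$, where $a\theta<x<b\theta$. Consider the cross-ratio
$$X=\frac{[V_a,V_m][V_b,V_c]}{[V_a,V_b][V_m,V_c]}=\frac{\xi(x)-\xi(a\theta)}{\xi(b\theta)-\xi(a\theta)}\in(0,1),\qquad \xi(x)=\cot(c\theta-x).$$
Let $p$ be the value of the last fraction at $x=m\theta$. By the definition of $X$ and by (5),
$$P:=\log\frac pX=u_{mc}+u_{ab}-u_{am}-u_{bc},$$
$$Q:=\log\frac{1-p}{1-X}=u_{mc}+u_{ab}-u_{mb}-u_{ac}.$$

Regard $F=-\log\sin(c\theta-x)=\frac12\log(1+\xi^2)$ as a function of $X\in[0,1]$. Computing $[AV_m,AV_c]$ gives
$$\log r=u_{mc}-h_c+F(X)-F(p).$$
The angle $c\theta-x$ lies in $[\pi/5,4\pi/5]$. So $\xi$ is an affine function of $X$ with slope at most $2\cot(\pi/5)<2.8$. Hence $|F'|\le3/2$ and $F''\le8$, and
$$F(X)-F(p)\le F'(p)(X-p)+4(X-p)^2.$$
The inequality $\log z\ge1-1/z$ and Pinsker's inequality give
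$$p-X\le pP,\qquad X-p\le(1-p)Q,\qquad 2(X-p)^2\le pP+(1-p)Q.$$
Therefore
$$\log|AV_m|\le u_{mc}-h_c+\lambda P+\mu Q, \tag{15}$$
where
$$\lambda=p\big(2+\max(-F'(p),0)\big),\qquad \mu=(1-p)\big(2+\max(F'(p),0)\big).$$
These coefficients are nonnegative, have sum at most $7/2$, and depend only on $n$ and the differences of $a,m,b,c$.

Now shift all four indices by $j$. Call the resulting matrix $A_j$, and note that it does not depend on $m$. Average (15) over $j\in\mathbb Z/n$. The differences $c-m$ and $b-a$ lie in $[n/5,4n/5]$, and all $w_k$ are nonnegative. So the averages of $P$ and $Q$ are at most $2M$, and the average of $u_{mc}-h_c$ is at most $3M/2$. We obtain
$$\frac1n\sum_j\log|A_jV_{m+j}|\le\frac{17}2M.$$
This also holds for $m\in\{a,b,c\}$, where the left side is the average of $h_m$ and is at most $M$. Averaging over $m$ gives $\mathcal E(V)\le17M$. This completes the proof of (3).

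**Step 3: curves.** Apply (3) to $V_i=\gamma(i\theta)$ with $k=\lfloor\alpha/\theta\rfloor$, and let $n\to\infty$. We have $[V_i,V_{i+1}]/\sin\theta\to1$ uniformly. So (4) follows once we show that
$$\inf_A\frac2n\sum_i\log|A\gamma(i\theta)|\longrightarrow\mathcal E(\gamma). \tag{16}$$

The polar angle of $\gamma$ has derivative bounded below by a positive constant. Hence there is $\delta>0$ such that, for all large $n$ and every unit vector $e$, at least three quarters of the $V_i$ satisfy $|e\cdot V_i|\ge\delta$.

For $A\in SL_2(\mathbb R)$ we have $|Av|\ge|v|/\|A\|$ for all $v$. We also have $|Av|\ge\|A\|\,|e\cdot v|$, where $e$ is a unit vector most stretched by $A$. So the expression minimized in (16) is at least $\log\|A\|-C$, with $C$ independent of $n$ and $A$. The infimum can therefore be restricted to a fixed compact set, on which the Riemann sums converge uniformly. This proves (16).

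**Step 4: sharpness.** Take $V_j=(\cos x_j,\sin x_j)$ with $x_j=j\theta+\varepsilon\cos4j\theta$. Put $\beta=\frac1n\sum_j\cos^2 4j\theta>0$. Taylor expansion gives
$$E_k:=\frac1n\sum_j\log\frac{\sin k\theta}{\sin(x_{j+k}-x_j)}=8\beta\varepsilon^2\cos^2k\theta+O(\varepsilon^3).$$
After normalization, $w_k=E_1-E_k$. Moreover,
$$\mathcal E(V)=E_1+\inf_A\frac2n\sum_j\log|AV_j|.$$
The function minimized here is an average of Busemann functions on the hyperbolic plane $SO(2)\backslash SL_2(\mathbb R)$, so it is geodesically convex. It vanishes at the identity, and its Hessian near the identity is uniformly positive definite for small $\varepsilon$. Its gradient at the identity is proportional to $\sum_je^{2\mathrm ix_j}$, which is $O(\varepsilon^2)$ because $n\ge4$. So the infimum is $O(\varepsilon^4)$. Consequently
$$\lim_{\varepsilon\to0}\frac{w_k}{\mathcal E(V)}=1-\frac{\cos^2k\theta}{\cos^2\theta}\le\sin^2k\theta\le4\tan^2\frac{k\theta}2.\qquad\square$$
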